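\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\Ito}{\text{\rm It\^o}}
\newcommand{\nice}{\mathrm{nice}}
\newcommand{\BPHZ}{\mathrm{BPHZ}}
\newcommand{\Moll}{\mathrm{Moll}}

\begin{document}
\title{Geometric stochastic heat equations in normal coordinates}
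\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruned, Gabriel, Hairer and Zambotti showed that geometric stochastic heat equations driven by space-time white noise have a one-parameter family of solution theories obeying both the chain rule and It\^o's isometry. We give a short proof of their theorem, including the form of the divergences and the uniqueness of the constants. It rests on two observations.
\begin{enumerate}
\item The correct counterterm at a point is the BPHZ counterterm computed in normal coordinates at that point. It involves only seven integrals of fourth order in the noise.
\item If adding a vector field to the drift never changes the law of the solution, then it can be added many times, and a small noise limit shows that it is zero.
\end{enumerate}
The first replaces the theory of $T$-algebras and the dimension count of the original proof. The second replaces its injectivity theorem for laws.
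\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this article is to give a direct construction of the natural random motion of a loop in a space equipped with a connection. In coordinates, this is the process $u\colon\R_+\times S^1\to\R^d$ formally solving
\begin{equation}\label{e:SPDE}
\partial_tu=\partial_x^2u+\Gamma(u)(\partial_xu,\partial_xu)+K(u)\,\partial_xu+h(u)+\sigma_i(u)\,\xi_i\;.
\end{equation}
Here $\Gamma$ denotes the Christoffel symbols of a torsion-free connection $\nabla$, $K$ is a $(1,1)$-tensor, $h,\sigma_1,\dots,\sigma_m$ are vector fields, and the $\xi_i$ are independent space-time white noises. Repeated indices are summed. One would like a notion of solution to have two properties.
\begin{enumerate}
\item It should not depend on the coordinates on $\R^d$, as for Stratonovich equations.
\item Its law should depend on $\sigma$ only through $g=\sigma_i\otimes\sigma_i$, as for It\^o equations.
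\end{enumerate}

The theory of regularity structures \cite{Hai14,BHZ,CH,BCCH} provides a $54$-dimensional family of notions of solution. The main result of \cite{BGHZ} is that some of them have both properties. Its proof describes the counterterms compatible with each symmetry, using a general theory of $T$-algebras, and then compares these spaces by counting dimensions. A separate argument, in an enlarged regularity structure, shows that the law of the solution determines $h$.

Counterterms compatible with the chain rule have since been classified in the full subcritical regime by operadic methods \cite{BD}. For scalar equations, both symmetries were studied by elementary means in \cite{BB}. See \cite{Bru} for a survey. We are not aware of another proof of the full theorem of \cite{BGHZ}.

\subsection{Informal overview of the argument}

The equation comes with a connection, so every point has preferred coordinates. We define a counterterm by evaluating the BPHZ counterterm, at each point, in normal coordinates centred there. The result is a vector field by construction, and this gives the chain rule.

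The failure of It\^o's isometry is then measured by a change of drift. By the chain rule this change is itself a vector field, so it too can be computed in normal coordinates. There $\Gamma$ vanishes and most trees disappear. For an approximation that respects It\^o's isometry, the remaining ones add up to a multiple of a single vector field, which depends only on $\Gamma$ and $g$. The change of drift is therefore zero.

Three ideas are taken from \cite{BGHZ}: the use of two approximations, one for each symmetry; the small noise argument giving boundedness in Lemma~\ref{lem:rigid}(b); and the reduction of the logarithmic divergence to the integral of the cube of the heat kernel, for which see also \cite{HQ}. Normal coordinates are a classical tool for natural operators \cite{KMS} and for the renormalisation of sigma models \cite{AFM}. The integrals $I_1,\dots,I_4$ below are those of \cite{HP}. No result of \cite{BGHZ} is used. Like that article, we rely on the general theory recalled in Section~\ref{sec:input}.

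\subsection{Formulation of main result}

By \emph{data} we mean dimensions $d,m$ and smooth $(\Gamma,K,\sigma,h)$ on $\R^d$. Data converge if they do so in $\CC^\infty$ on compact sets. A diffeomorphism $\phi$ of $\R^d$ acts on data by push-forward, written $\phi\cdot$. In particular
\[
(\phi\cdot\Gamma)(\phi)(D\phi\,X,D\phi\,Y)=D\phi\,\Gamma(X,Y)-D^2\phi(X,Y)\;.
\]

Fix $a\in(0,\frac12)$. H\"older spaces are understood as closures of smooth functions. Let $\CC^a_\star$ be the space of locally parabolic $a$-H\"older functions on $[0,t_\star)\times S^1$, with $t_\star\in(0,\infty]$, whose norm blows up at $t_\star$ if $t_\star<\infty$. Convergence to $u$ means convergence in $\CC^a([0,T]\times S^1)$ for every $T<t_\star(u)$. Let $\CB^a_\star$ be the space of continuous maps from initial conditions in $\CC^a(S^1,\R^d)$ to laws on $\CC^a_\star$, with uniform convergence on compact sets. Diffeomorphisms act continuously on $\CB^a_\star$, by composition with both the initial condition and the solution.

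Let $\Moll$ be the set of smooth compactly supported $\rho\colon\R^2\to\R$ that have integral $1$, are even in $x$, and vanish for $t\le0$. Set $\rho_\eps(t,x)=\eps^{-3}\rho(t/\eps^2,x/\eps)$. We write $U^\geo_\eps(\Gamma,K,\sigma,h)\in\CB^a_\star$ for the law of the maximal solution to \eqref{e:SPDE} with $\xi$ replaced by $\rho_\eps*\xi$.

With $\nabla_XY=DY(X)+\Gamma(X,Y)$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, set
\begin{equation}\label{e:H}
w_{ij}=\nabla_{\sigma_j}\sigma_i\;,\qquad
H=H_{\Gamma,\sigma}=R(w_{ij},\sigma_j)\sigma_i+R(\sigma_i,\sigma_j)w_{ij}\;.
\end{equation}
Since $\nabla_{\sigma_j}g=w_{ij}\otimes\sigma_i+\sigma_i\otimes w_{ij}$, one has $H^\alpha=-R^\alpha_{\eta\beta\gamma}\,g^{\beta\zeta}(\nabla_\zeta g)^{\gamma\eta}$, where $R(X,Y)Z=R_{\eta\beta\gamma}X^\beta Y^\gamma Z^\eta$. In particular, $H$ depends only on $\Gamma$ and $g$.

There are $15$ triple covariant derivatives of $\sigma_i,\sigma_i,\sigma_j,\sigma_j$, given by five bracketings and three pairings. Let $\CV$ be the vector space with basis the $14$ of them other than $\nabla_{\sigma_j}\nabla_{\sigma_i}\nabla_{\sigma_j}\sigma_i$. We write $\tau(\Gamma,\sigma)$ for the vector field represented by $\tau\in\CV$. By Lemma~\ref{lem:V}, $\CV$ can be identified with the span of all $15$, viewed as maps of $(\Gamma,\sigma)$ in all dimensions.

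Let $\CV^\nice\subset\CV$ consist of those $\tau$ that vanish at every point where $\Gamma$ and $D\sigma$ vanish. It contains $H$. We fix a complement, $\CV^\nice=\R H\oplus\CV_\star^\perp$. The following is \cite[Thm~1.2]{BGHZ}.

\begin{theorem}\label{thm:main}
For each $\rho\in\Moll$ there are constants $\bar c>0$, $c\in\CV_\star^\perp$ and $\hat c\in\R$ such that the following hold for all $\fb\in\R$ and all data.
\begin{enumerate}
\item As $\eps\to0$,
\[
U_\eps^\geo\Big(\Gamma,K,\sigma,\;h-\frac{\bar c}\eps\nabla_{\sigma_i}\sigma_i+\Big(\fb+\hat c+\frac{\log\eps}{4\sqrt3\pi}\Big)H_{\Gamma,\sigma}+c(\Gamma,\sigma)\Big)
\]
converges in $\CB^a_\star$ to a limit $U^\fb(\Gamma,K,\sigma,h)$ that does not depend on $\rho$.
\item The limit is a Markov process on $\CC^a(S^1,\R^d)$, possibly explosive. It is Feller: its law depends continuously on the initial condition.
\item For every diffeomorphism, $\phi\cdot U^\fb(\Gamma,K,\sigma,h)=U^\fb(\phi\cdot\Gamma,\phi\cdot K,\phi\cdot\sigma,\phi\cdot h)$.
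\item If $\bar\sigma_i\otimes\bar\sigma_i=\sigma_i\otimes\sigma_i$, then $U^\fb(\Gamma,K,\sigma,h)=U^\fb(\Gamma,K,\bar\sigma,h)$.
\item $U^\fb(0,0,\sigma,h)$ is the law of the mild It\^o solution.
\item If $d=m$ and $\sigma$ is a constant multiple of the identity, then $U^\fb(0,K,\sigma,h)$ is the law of the maximal solution constructed in \cite{Hai11}.
\end{enumerate}
The constants $\bar c$ and $c$ are uniquely determined by properties 1--4.
\end{theorem}

\begin{remark}
The proof also gives formulas for $\bar c$ and $c$, see Remark~\ref{rem:explicit}. It does not recover the auxiliary results of \cite{BGHZ} that we bypass, such as the description of all It\^o counterterms.
\end{remark}

\subsection{Structure of the article}

Section~\ref{sec:BPHZ} recalls the general theory and sets up the two approximations. Section~\ref{sec:normal} computes the counterterm in normal coordinates. Section~\ref{sec:sym} shows that the resulting solution has both symmetries, and Section~\ref{sec:proof} completes the proof. Two elementary facts about $\CV$ are postponed to Section~\ref{sec:algebra}. They serve only to identify $\CV$ and to prove uniqueness.

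\section{The BPHZ solution}\label{sec:BPHZ}

In this section we collect what is needed from regularity structures. Throughout, a prime denotes $\partial_x$, we set $\tilde f(z)=f(-z)$, and $\|(t,x)\|=|t|^{1/2}+|x|$.

\subsection{Input from the general theory}\label{sec:input}

Let $P$ be the heat kernel. Fix a truncation $J$ of $P$ as in \cite[Lem.~5.5]{Hai14}. Thus $J$ is even in $x$, vanishes for $t\le0$, equals $P$ near the origin and annihilates polynomials of low degree, and $P-J$ is smooth. In particular $\int J=0$. We take the support of $J$ so small that periodicity plays no role in the constants below.

We use the regularity structure that \cite{BHZ} associates to \eqref{e:SPDE}. Noises have degree $-\frac32-\kappa$ and kernels have degree $2-\kappa$, with $\kappa>0$ small depending on $a$. Let $F(u)$ denote the last four terms of \eqref{e:SPDE}, and let $\CP$ be the lift of convolution with $P$. The following facts also hold for systems with several kernels of the same degree.
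\begin{enumerate}
\item[(F1)] Let $\rho_n$ be smooth, even in $x$, of integral $1$ and bounded in $L^1$, with supports shrinking to the origin. The BPHZ lifts of $\rho_n*\xi$ converge in probability to a model $Z$ that does not depend on the sequence \cite{CH,HS}. The moments of the norm of $Z$ are bounded in terms of the norms of the kernels \cite{CH}.
\item[(F2)] The equation $\bu=Pu_0+\CP\one_{t>0}F(\bu)$ has a unique maximal solution. Its reconstruction in $\CC^a_\star$ is jointly continuous in the model, the data and $u_0$. It is built by contraction in a space $\mathcal D^{\gamma,a}$ of modelled distributions, on time intervals whose length depends only on bounds for the model, kernels, data and free term \cite[Secs~6--7]{Hai14}, \cite{BCCH}.
\item[(F3)] For the BPHZ lift of a smooth stationary noise, the reconstruction of $F(\bu)$ is $F(u)+\sum_\tau\ell(\tau)\Upsilon[\tau]/S(\tau)$. The sum runs over trees of negative degree, $\ell$ is the BPHZ character, $\Upsilon[\tau]$ is the elementary differential of $F$, and $S(\tau)$ is the symmetry factor \cite{BCCH}.
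\end{enumerate}
We write $U^\BPHZ(\Gamma,K,\sigma,h)$ for the law of the solution associated with $Z$.

\subsection{Trees and renormalisation constants}\label{sec:trees}

We now make (F3) explicit for independent Gaussian noises with a common covariance $Q$ that is even in $x$. As usual, $\Xi$ is a noise, $\CI$ (a thin edge) is convolution with $J$, and $\CI'$ (a thick edge) is convolution with $J'$.

A tree with $n$ noises has degree $\frac n2-2+r-O(\kappa)$. Here $r$ is its total polynomial degree, plus two minus the number of thick children for each vertex without a noise. Its constant vanishes if $n=0$, since $J$ annihilates polynomials. It vanishes if $n$ or $r$ is odd, by the symmetries $\xi\mapsto-\xi$ and $x\mapsto-x$. So only $n\in\{2,4\}$ and $r=0$ contribute, and neither $K$ nor $h$ appears.

These trees are built from \emph{noise vertices} and \emph{$\Gamma$-vertices}, evaluated recursively by
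\begin{align*}
\Xi_i\,\CI(\tau_1)\cdots\CI(\tau_k)&\mapsto D^k\sigma_i(\tau_1,\dots,\tau_k)\;,\\
\CI(\tau_1)\cdots\CI(\tau_k)\,\CI'(\tau_{k+1})\,\CI'(\tau_{k+2})&\mapsto 2D^k\Gamma(\tau_1,\dots,\tau_k;\tau_{k+1},\tau_{k+2})\;.
\end{align*}
A \emph{paired tree} $(\tau,\pi)$ is such a tree, without indices, together with a partition $\pi$ of its noises into pairs. It is evaluated by giving each pair a common index and summing over the indices.

Let $\CS$ be the span of the paired trees with two or four noises, viewed as maps of $(\Gamma,\sigma)$ in all dimensions. It is finite-dimensional. By the Leibniz rule, it contains $w_{ii}$ and the triple covariant derivatives. For $\tau\in\CS$, the map $\lambda\mapsto\tau(\Gamma,\lambda\sigma)$ is a polynomial vanishing at $0$.

By Wick's formula, the counterterm in (F3) is
\begin{equation}\label{e:C}
C[J,Q]=\sum_\tau\frac1{|\mathrm{Aut}\,\tau|}\sum_\pi\ell(\tau,\pi)\,(\tau,\pi)\in\CS\;,
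\end{equation}
with the following constants. Let $\langle\tau,\pi\rangle$ be the expectation of the random field represented by $\tau$, when different pairs carry independent noises. For the two trees $\Xi\,\CI(\Xi)$ and $\CI'(\Xi)^2$ one has $\ell(\tau)=-\langle\tau\rangle$. For trees with four noises, the BPHZ prescription reads
\begin{equation}\label{e:ell}
\ell(\tau,\pi)=-\langle\tau,\pi\rangle+\sum_{\bar\tau}\langle\bar\tau\rangle\,\langle\tau/\bar\tau\rangle\;.
\end{equation}
The sum runs over the copies $\bar\tau\subset\tau$ of those two trees whose noises form a pair of $\pi$, and $\tau/\bar\tau$ is obtained by contracting $\bar\tau$ to a point. Contracting two copies at once produces a factor $\int J=0$ or $\int J'=0$, so there is no further term.

\subsection{Two approximations}

The first approximation is $U_\eps^\geo$, with counterterm $C_\eps^\geo=C[J,\rho_\eps*\tilde\rho_\eps]$.

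For the second, fix $\chi\in\Moll$ supported in $\{t\ge1\}$, and set $P_\delta=\chi_\delta*P$ and $J_\delta=\chi_\delta*J$. These kernels are smooth and vanish for $t\le\delta^2$. Let $U_\delta^\Ito(\Gamma,K,\sigma,h)$ be the law of the solution to
\begin{equation}\label{e:delay}
u=Pu_0+P_\delta*\big(\one_{t>0}F(u)\big)\;,
\end{equation}
driven by white noise. Because of the delay, \eqref{e:delay} determines $u$ explicitly on successive time intervals of length $\delta^2$. On each interval $u$ depends only on earlier noise, so $\sigma_i(u)\xi_i$ is defined as an It\^o integral. The counterterm is $C_\delta^\Ito=C[J_\delta,\delta_0]$, with $\delta_0$ the Dirac mass.

\begin{lemma}\label{lem:approxsym}
$U_\eps^\geo$ satisfies property 3 of Theorem~\ref{thm:main}, and $U_\delta^\Ito$ satisfies property 4.
\end{lemma}

\begin{proof}
The first claim is the classical chain rule. For the second, let $\mu=\one_{t>0}\,\sigma_i(u)\xi_i$. The restriction of $u$ to $[0,(k+1)\delta^2]$ is a function of the restriction of $\mu$ to $[0,k\delta^2]$, and this function does not involve $\sigma$. Given the past, $\mu$ is a centred Gaussian white noise on $[k\delta^2,(k+1)\delta^2]$, with covariance density $g(u)$. By induction, the law of $(u,\mu)$ depends on $\sigma$ only through $g$.
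\end{proof}

For $\bullet\in\{\geo,\Ito\}$, set $\bar U_\eps^\bullet(\Gamma,K,\sigma,h)=U_\eps^\bullet(\Gamma,K,\sigma,h+C_\eps^\bullet(\Gamma,\sigma))$.

\begin{proposition}\label{prop:BPHZ}
Let $\eps_n\to0$, and take convergent sequences of data and initial conditions. For both approximations, the solutions defining $\bar U^\bullet_{\eps_n}$ converge in probability in $\CC^a_\star$ to the BPHZ solution for the limiting data and initial condition.
\end{proposition}

\begin{proof}
For $\bullet=\geo$ this is (F1)--(F3). For $\bullet=\Ito$ we treat $P_\delta-P$ as a second kernel, a device also used in \cite{BGHZ,CCHS}. Write $P_\delta=P+\theta P^{(\delta)}$ with $\theta=\delta^\kappa$. By \cite[Lem.~10.17]{Hai14}, $(J_\delta-J)/\theta$ is bounded uniformly in $\delta$ as a $(2-\kappa)$-regularising kernel. It differs from $P^{(\delta)}$ by a uniformly smooth function. Add a type of edge for this kernel and let $Z_\delta$ be the BPHZ model. By (F1), $Z_\delta$ is bounded in probability, and it restricts to $Z$ on the original structure. Over $Z_\delta$, consider
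\begin{equation}\label{e:abstract}
\bu=Pu_0+(\CP+\theta\CP^{(\delta)})\one_{t>0}F(\bu)\;.
\end{equation}

If $\theta$ is replaced by $0$, this yields the BPHZ solution $u$. Fix $T<t_\star(u)$ and cut $[0,T]$ at times $t_k$. On $[t_k,t_{k+1}]$, \eqref{e:abstract} is a fixed point problem of the same form, with free term
\[
Pu_0+(\CP+\theta\CP^{(\delta)})\one_{[0,t_k]}F(\bu)\;.
\]
For $\theta=0$ this term is the heat flow started from $u(t_k)$. By (F2), the problem is therefore a contraction once the mesh is small, in terms of $\sup_{t\le T}\|u(t)\|_{\CC^a}$ and the bounds on $Z_\delta$ and the data. By the Schauder estimate \cite[Prop.~6.16]{Hai14}, the free term is locally Lipschitz in $\theta$, the data, $u_0$ and the solution on earlier intervals. Induction on $k$ shows that the solution exists on $[0,T]$ and is close to $u$ whenever $\theta$ is small and the data and initial condition are close to their limits. This is uniform over bounded sets of models, which gives the convergence in probability.

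It remains to identify the solution to \eqref{e:abstract} for fixed $\delta$. Replace $\xi$ by $\rho_\eps*\xi$, and view \eqref{e:abstract} as a system for the two terms in $\bu=\mathbf v+\theta\mathbf w$. The constants \eqref{e:ell} are linear in the kernel on each edge, and each edge of the new type contributes a factor $\theta$ to the elementary differential. Summing over the types of the edges, (F3) shows that the reconstruction solves \eqref{e:delay} with noise $\rho_\eps*\xi$ and drift $h+C[J_\delta,\rho_\eps*\tilde\rho_\eps]$.

Now let $\eps\to0$. The abstract solutions converge by (F1) and the argument just given. The counterterm converges to $C_\delta^\Ito$, because $J_\delta$ is smooth. The classical solutions converge to that of \eqref{e:delay}, one interval at a time. Indeed, on the first interval the integrand $\sigma(Pu_0)$ is deterministic and bounded, and on later ones the integrand converges in $\CC^\infty$.
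\end{proof}

\section{The counterterm in normal coordinates}\label{sec:normal}

The goal of this section is to find a covariant expression that agrees with $C[J,Q]$ at the centre of every normal coordinate system.

\begin{definition}
A point $p$ is \emph{normal} for $\Gamma$ if $\Gamma(p)=0$ and, at $p$,
\begin{equation}\label{e:cyclic}
D\Gamma(X;Y,Z)+D\Gamma(Y;Z,X)+D\Gamma(Z;X,Y)=0\qquad\text{for all }X,Y,Z\;.
\end{equation}
\end{definition}

For any $\Gamma$ and $p$ there is a diffeomorphism $\phi$ of $\R^d$ such that $\phi(p)=p$, $D\phi(p)=\mathrm{id}$, and $p$ is normal for $\phi\cdot\Gamma$. We say that $\phi$ \emph{normalises} $p$. To find it, take $p+\exp_p^{-1}$ near $p$ and interpolate to the identity in a small ball. Rays from $p$ are then geodesics, so $(\phi\cdot\Gamma)(p+X)(X,X)=0$ for small $X$. The terms of orders two and three in $X$ give the two conditions.

Wherever $\Gamma$ vanishes, $R(X,Y)Z=D\Gamma(X;Y,Z)-D\Gamma(Y;X,Z)$. At a normal point it follows that
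\begin{equation}\label{e:DGamma}
D\Gamma(X;Y,Z)=\tfrac13\big(R(X,Y)Z+R(X,Z)Y\big)\;.
\end{equation}

\subsection{Reduction to seven integrals}

Suppose that $\Gamma(p)=0$. A tree then vanishes at $p$ unless each of its $\Gamma$-vertices has a thin child. With four noises there is at most one such vertex, since two would require five leaves. Numbering the noises, we are left with
\begin{align*}
\tau_1&=\Xi_1\CI(\Xi_2\CI(\Xi_3\CI(\Xi_4)))\;,&\tau_5&=\CI(\Xi_1\CI(\Xi_2))\,\CI'(\Xi_3)\,\CI'(\Xi_4)\;,\\
\tau_2&=\Xi_1\CI(\Xi_2)\,\CI(\Xi_3\CI(\Xi_4))\;,&\tau_6&=\CI'(\Xi_1\CI(\Xi_2))\,\CI'(\Xi_3)\,\CI(\Xi_4)\;,\\
\tau_3&=\Xi_1\CI(\Xi_2\CI(\Xi_3)\CI(\Xi_4))\;,&\tau_7&=\Xi_1\CI(\CI(\Xi_2)\,\CI'(\Xi_3)\,\CI'(\Xi_4))\;,\\
\tau_4&=\Xi_1\CI(\Xi_2)\,\CI(\Xi_3)\,\CI(\Xi_4)\;,&\tau_8&=\CI(\Xi_1)\,\CI(\Xi_2)\,\CI'(\Xi_3)\,\CI'(\Xi_4)\;.
\end{align*}
Set $J_Q=J*Q$, $G=J*\tilde J*Q$ and $M=J*J*Q$. If $\zeta$ is a noise with covariance $Q$, then $J_Q$ is the covariance of $J*\zeta$ with $\zeta$, and $G$ is the covariance of $J*\zeta$ with itself.

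Most constants vanish.
\begin{itemize}
\item Consider any pairing of $\tau_3,\tau_4,\tau_7$ or $\tau_8$. Either the sum in \eqref{e:ell} has exactly one term, which equals $\langle\tau,\pi\rangle$ by stationarity, or it is empty and $\langle\tau,\pi\rangle$ contains the factor $G'(0)=0$.
\item For the pairing $12|34$ of $\tau_1,\tau_2,\tau_5$ or $\tau_6$, some edge has exactly one pair above it. Every term of \eqref{e:ell} then contains $\int J=0$ or $\int J'=0$.
\end{itemize}
For the remaining pairings, \eqref{e:ell} gives $\ell=-I_k$ as in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllll}
\toprule
$k$&Tree&Pairing&$V_k$&$I_k$\\
\midrule
1&$\tau_1$&$13|24$&$D\sigma_i(D\sigma_j(w_{ij}))$&$\int J\,\tilde J_Q\,\tilde J_Q$\\
2&$\tau_1$&$14|23$&$D\sigma_i(D\sigma_j(w_{ji}))$&$\int J\,Q\,(\tilde M-M(0))$\\
3&$\tau_2$&$13|24$&$D^2\sigma_i(\sigma_j,w_{ij})$&$\int J\,Q\,(G-G(0))$\\
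4&$\tau_2$&$14|23$&$D^2\sigma_i(\sigma_j,w_{ji})$&$\int J\,J_Q\,\tilde J_Q$\\
5&$\tau_5$&$13|24$, $14|23$&$D\Gamma(w_{ij};\sigma_i,\sigma_j)$&$\int J\,J_Q'\,G'$\\
6&$\tau_6$&$14|23$&$D\Gamma(\sigma_i;w_{ij},\sigma_j)$&$\int J'J_Q\,G'$\\
7&$\tau_6$&$13|24$&$D\Gamma(\sigma_j;w_{ij},\sigma_i)$&$\int J'J_Q'\,(G-G(0))$\\
\bottomrule
\end{tabular}
\end{center}
The value of the paired tree at $p$ is $V_k$ for $k\le4$ and $2V_k$ for $k\ge5$. The two pairings of $\tau_5$ compensate for $|\mathrm{Aut}\,\tau_5|=2$. With $I_0=\int JQ$, we obtain
\begin{equation}\label{e:Cflat}
C[J,Q]=-I_0\,w_{ii}-\sum_{k=1}^4I_kV_k-2\sum_{k=5}^7I_kV_k\qquad\text{wherever }\Gamma=0\;.
\end{equation}

\subsection{The covariant counterterm}

Set $B=R(w_{ij},\sigma_i)\sigma_j$. Wherever $\Gamma$ vanishes,
\begin{equation}\label{e:BH}
B=V_5-V_6\;,\qquad H=V_5+V_6-2V_7\;.
\end{equation}
At a normal point we also have $V_5+V_6+V_7=0$, by \eqref{e:cyclic}. By \eqref{e:DGamma}, at such a point
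\[
D\sigma_i(X)=\nabla_X\sigma_i\;,\qquad
D^2\sigma_i(X,Y)=\nabla_X\nabla_Y\sigma_i-\nabla_{\nabla_XY}\sigma_i-\tfrac13\big(R(X,Y)\sigma_i+R(X,\sigma_i)Y\big)\;.
\]
Let $\hat V_1,\dots,\hat V_4$ be the result of making these substitutions in $V_1,\dots,V_4$. Since $[X,Y]=\nabla_XY-\nabla_YX$, the $\hat V_k$, $B$ and $H$ are combinations of triple covariant derivatives. Each is tensorial in a factor $w$, so they all belong to $\CV^\nice$. Define
\begin{equation}\label{e:Chat}
\hat C[J,Q]=-I_0\,w_{ii}-\sum_{k=1}^4I_k\hat V_k+(I_6-I_5)\,B+\frac{2I_7-I_5-I_6}3\,H\;,
\end{equation}
and write $\hat C_\eps=\hat C[J,\rho_\eps*\tilde\rho_\eps]$.

\begin{proposition}\label{prop:normal}
One has $\hat C_\eps(\phi\cdot\Gamma,\phi\cdot\sigma)=\phi\cdot\hat C_\eps(\Gamma,\sigma)$ for every diffeomorphism $\phi$. At every normal point,
\[
C_\eps^\geo=\hat C_\eps\qquad\text{and}\qquad C_\delta^\Ito=\beta_\delta H\;,
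\]
where $\beta_\delta\in\R$ does not depend on the data.
\end{proposition}

\begin{proof}
The first claim holds because \eqref{e:Chat} is built from covariant derivatives. Inserting \eqref{e:BH} and $V_7=-V_5-V_6$ shows that \eqref{e:Cflat} and \eqref{e:Chat} agree at normal points, for any $J$ and $Q$.

For $C_\delta^\Ito$, the kernel is $J_\delta$ and $Q=\delta_0$, so that $J_Q=J_\delta$. Since $J_\delta(0)=0$ and $J_\delta\tilde J_\delta=0$, one has $I_0=\dots=I_4=0$. Moreover $I_5=\int J_\delta J_\delta'G'=I_6$. Only the last term of \eqref{e:Chat} remains.
\end{proof}

\subsection{Convergence of constants}

\begin{proposition}\label{prop:const}
There are $\bar c>0$, $c\in\CV_\star^\perp$ and $\hat c\in\R$ such that, as $\eps\to0$,
\[
\hat C_\eps=-\frac{\bar c}\eps\,w_{ii}+\Big(\hat c+\frac{\log\eps}{4\sqrt3\pi}\Big)H+c+o(1)\;.
\]
\end{proposition}

\begin{proof}
For small $\eps$, scaling gives $I_0=\bar c/\eps$ with $\bar c=\int P\,(\rho*\tilde\rho)$. This is positive because the Fourier transform of $P$ has real part $k^2/(\omega^2+k^4)$. By \eqref{e:Chat}, it suffices to show that the following quantities converge:
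\begin{equation}\label{e:logs}
I_1,\dots,I_4\;,\qquad I_5-\frac{|\log\eps|}{8\sqrt3\pi}\;,\qquad I_6-\frac{|\log\eps|}{8\sqrt3\pi}\;,\qquad I_7+\frac{|\log\eps|}{4\sqrt3\pi}\;.
\end{equation}

We first remove the truncation. Set
\[
E(t,x)=-\frac14\int P(|t|,x-y)\,|y|\,dy\;,\qquad N(t,x)=tP(t,x)\;.
\]
Both functions are parabolically homogeneous of degree $1$ and smooth away from the origin. The operator $\partial_t-\partial_x^2$ maps $E$ to $\tilde P$ and $N$ to $P$. By hypoellipticity, $J*\tilde J-E$ and $J*J-N$ are smooth, as is $J-P$. All three are even in $x$.

Each integrand in the table is a product of three factors, to which we assign the following degrees:
\[
Q:\,-3\;,\qquad J',J_Q':\,-2\;,\qquad J,J_Q,\tilde J_Q:\,-1\;,\qquad G':\,0\;,\qquad G-G(0),\ \tilde M-M(0):\,1\;.
\]
In every case the degrees add up to $-3$. On bounded sets, a factor of degree $\alpha$ is $O(\|z\|^\alpha)$ uniformly in $\eps$. Replacing $J$, $J*\tilde J$, $J*J$ by $P$, $E$, $N$ changes it by $O(\|z\|^{\alpha+1})$; for $\alpha\ge0$ this uses evenness in $x$. The change converges pointwise as $\eps\to0$.

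The replacement turns the integrand into $\eps^{-3}f(t/\eps^2,x/\eps)$, where $f$ is locally integrable and independent of $\eps$. On the strip $0<t\le1$, the error is $O(\|z\|^{-2})$ near the origin, which is integrable, and it has Gaussian decay in $x$. By dominated convergence, $I_k$ differs by a convergent quantity from $\int_{0<t\le\eps^{-2}}f$.

For large $\|z\|$, dropping the convolution with $\rho*\tilde\rho$ and the subtracted constants changes a factor of degree $\alpha$ by $O(\|z\|^{\alpha-1})$. Hence $f=f_0+O(\|z\|^{-4})$ with $f_0$ homogeneous of degree $-3$, and this error is integrable at infinity. For $k\le4$ one has $f_0=0$, because $P\tilde P=0$ and $Q$ has compact support. For $k=5,6$ one has $f_0=PP'E'$, and for $k=7$ one has $f_0=(P')^2E$.

For $t>0$ we have $\partial_tE=E''=-\frac12P$ and $(P')^2=\frac12(\partial_x^2-\partial_t)P^2$. Moreover $\int P^2E\,dx$ does not depend on $t$, by scaling. Integrating by parts,
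\begin{align*}
\int PP'E'\,dx&=-\frac12\int P^2E''\,dx=\frac14\int P^3\,dx\;,\\
\int(P')^2E\,dx&=\frac12\int P^2(E''+\partial_tE)\,dx=-\frac12\int P^3\,dx\;.
\end{align*}
Since $\int P^3\,dx=1/(4\sqrt3\pi t)$, integration over $1\le t\le\eps^{-2}$ gives \eqref{e:logs}.
\end{proof}

\begin{remark}\label{rem:explicit}
The error due to the truncation tends to zero for $k\le4$, and it has the same limit for $k=5$ and $k=6$. Writing $f_k$ for the function $f$ associated with $I_k$, we get
\[
c=-\sum_{k=1}^4\Big(\int f_k\Big)\hat V_k+\Big(\int(f_6-f_5)\Big)B\pmod{\R H}\;.
\]
\end{remark}

\section{Symmetry properties of the solution map}\label{sec:sym}

We now show that renormalising with $\hat C_\eps$ produces a limit with both symmetries. The only probabilistic input, besides Section~\ref{sec:BPHZ}, is the following soft lemma.

\subsection{Rigidity of the drift}

Fix $\Gamma$ and $K$, and let $A^0(h)$ be the deterministic solution map for $\sigma=0$. It determines $h$, since solutions with constant initial condition solve $\dot u=h(u)$.

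A \emph{family} is a continuous map $(\lambda,h)\mapsto A(\lambda,h)\in\CB^a_\star$, with $\lambda\in[0,1]$, such that $A(0,h)=A^0(h)$. The main example is $U^\BPHZ(\Gamma,K,\lambda\sigma,h)$. For arbitrary maps $A_n$, we write $A_n\to A$ if $A_n(\lambda_n,h_n)\to A(\lambda,h)$ whenever $(\lambda_n,h_n)\to(\lambda,h)$. A \emph{shift} is a polynomial $e(\lambda)$ with values in smooth vector fields such that $e(0)=0$.

\begin{lemma}\label{lem:rigid}
Let $A$ and $A'$ be families. All identities below are understood for all $\lambda$ and $h$.
\begin{enumerate}
\item[(a)] If $e$ is a shift and $A(\lambda,h+e(\lambda))=A(\lambda,h)$, then $e=0$.
\item[(b)] Suppose that $A_n\to A$, that $A_n'\to A'$, and that $A_n(\lambda,h)=A_n'(\lambda,h+e_n(\lambda))$, where the $e_n$ lie in a fixed finite-dimensional space of shifts. Then $e_n$ converges to a shift $e$, and $A(\lambda,h)=A'(\lambda,h+e(\lambda))$.
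\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $e\ne0$, and let $\lambda^kf$ be its term of lowest order. Applying the identity $n^k$ times with $\lambda=1/n$ gives
\[
A(1/n,0)=A\big(1/n,\,n^ke(1/n)\big)\;.
\]
As $n\to\infty$ this yields $A^0(0)=A^0(f)$. So $f=0$, a contradiction.

(b) Fix a norm on the finite-dimensional space in which the $e_n$ take their values. Suppose that $(e_n)$ is unbounded. By equivalence of norms, along a subsequence $\sup_{\lambda\le\eta}|e_n(\lambda)|\to\infty$ for every $\eta>0$. Since $e_n(0)=0$, there are $\lambda_n\to0$ with $|e_n(\lambda_n)|=1$. Along a further subsequence, $e_n(\lambda_n)\to f\ne0$. Passing to the limit in $A_n(\lambda_n,0)=A_n'(\lambda_n,e_n(\lambda_n))$ gives $A^0(0)=A^0(f)$, a contradiction.

Thus $(e_n)$ is bounded. Every accumulation point $e$ satisfies $A(\lambda,h)=A'(\lambda,h+e(\lambda))$, and by (a) there is only one such shift.
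\end{proof}

\subsection{Equivariance of solutions}

In the rest of this section we omit $K$ from the notation, since no counterterm depends on it.

\begin{proposition}\label{prop:geo}
The difference $\hat C_\eps-C_\eps^\geo$ converges to an element $v_\rho\in\CS$ that vanishes at normal points. The solution map
\begin{equation}\label{e:Uhat}
\hat U_\rho(\Gamma,\sigma,h):=\lim_{\eps\to0}U_\eps^\geo\big(\Gamma,\sigma,h+\hat C_\eps(\Gamma,\sigma)\big)=U^\BPHZ\big(\Gamma,\sigma,h+v_\rho(\Gamma,\sigma)\big)
\end{equation}
is equivariant under all diffeomorphisms.
\end{proposition}

\begin{proof}
Fix $\Gamma$, $\sigma$ and a diffeomorphism $\phi$, and consider the shifts
\[
e_\eps(\lambda)=\phi\cdot C_\eps^\geo(\Gamma,\lambda\sigma)-C_\eps^\geo(\phi\cdot\Gamma,\lambda\,\phi\cdot\sigma)\;.
\]
They lie in a finite-dimensional space, because $\CS$ is finite-dimensional. By Lemma~\ref{lem:approxsym},
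\[
\phi\cdot\bar U_\eps^\geo(\Gamma,\lambda\sigma,\phi^{-1}\cdot h)=\bar U_\eps^\geo\big(\phi\cdot\Gamma,\lambda\,\phi\cdot\sigma,h+e_\eps(\lambda)\big)\;.
\]
Proposition~\ref{prop:BPHZ} and Lemma~\ref{lem:rigid}(b) show that $e_\eps$ converges along every sequence $\eps\to0$.

Now let $\phi$ normalise a given point $p$. By Proposition~\ref{prop:normal},
\[
\hat C_\eps(\Gamma,\sigma)(p)=\hat C_\eps(\phi\cdot\Gamma,\phi\cdot\sigma)(p)=C_\eps^\geo(\phi\cdot\Gamma,\phi\cdot\sigma)(p)\;.
\]
Hence $(\hat C_\eps-C_\eps^\geo)(\Gamma,\sigma)(p)=-e_\eps(1)(p)$, which converges. Such evaluations separate the points of $\CS$, so $\hat C_\eps-C_\eps^\geo$ converges in $\CS$. The limit vanishes at normal points, since every term of the sequence does.

Identity \eqref{e:Uhat} follows from Proposition~\ref{prop:BPHZ}. The approximations in \eqref{e:Uhat} are equivariant by Lemma~\ref{lem:approxsym} and Proposition~\ref{prop:normal}, and therefore so is their limit.
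\end{proof}

\subsection{It\^o isometry}

The same argument gives the second symmetry and independence of the mollifier.

\begin{proposition}\label{prop:both}
If $\rho,\bar\rho\in\Moll$ and $\bar\sigma_i\otimes\bar\sigma_i=\sigma_i\otimes\sigma_i$, then $\hat U_\rho(\Gamma,\sigma,h)=\hat U_{\bar\rho}(\Gamma,\bar\sigma,h)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approxsym},
\[
\bar U_\delta^\Ito(\Gamma,\lambda\sigma,h)=\bar U_\delta^\Ito\big(\Gamma,\lambda\bar\sigma,h+C_\delta^\Ito(\Gamma,\lambda\sigma)-C_\delta^\Ito(\Gamma,\lambda\bar\sigma)\big)\;.
\]
By Proposition~\ref{prop:BPHZ} and Lemma~\ref{lem:rigid}(b), the limit
\[
e(\Gamma,\sigma,\bar\sigma)=\lim_{\delta\to0}\big(C_\delta^\Ito(\Gamma,\sigma)-C_\delta^\Ito(\Gamma,\bar\sigma)\big)
\]
exists, and $U^\BPHZ(\Gamma,\sigma,h)=U^\BPHZ(\Gamma,\bar\sigma,h+e)$. It vanishes at normal points, by Proposition~\ref{prop:normal} and because $H$ depends only on $\Gamma$ and $g$. Combining this with \eqref{e:Uhat}, we get
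\begin{equation}\label{e:defect}
\hat U_\rho(\Gamma,\sigma,h)=\hat U_{\bar\rho}\big(\Gamma,\bar\sigma,h+\Delta(\Gamma,\sigma,\bar\sigma)\big)\;,\qquad
\Delta=e+v_\rho(\Gamma,\sigma)-v_{\bar\rho}(\Gamma,\bar\sigma)\;.
\end{equation}
Here $\Delta$ vanishes at normal points, and $\lambda\mapsto\Delta(\Gamma,\lambda\sigma,\lambda\bar\sigma)$ is a shift.

Apply a diffeomorphism $\phi$ to \eqref{e:defect}, with $(\lambda\sigma,\lambda\bar\sigma)$ in place of $(\sigma,\bar\sigma)$. Both solution maps are equivariant, so we can compare the result with \eqref{e:defect} for the transformed data. Lemma~\ref{lem:rigid}(a) then gives
\[
\phi\cdot\Delta(\Gamma,\sigma,\bar\sigma)=\Delta(\phi\cdot\Gamma,\phi\cdot\sigma,\phi\cdot\bar\sigma)\;.
\]
If $\phi$ normalises $p$, the right hand side vanishes at $p$, while the left hand side equals $\Delta(\Gamma,\sigma,\bar\sigma)(p)$. Since $p$ is arbitrary, $\Delta=0$.
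\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For uniqueness we need one more fact, which is proved in Section~\ref{sec:algebra}.

\begin{proposition}\label{prop:unique}
If $\tau\in\CV^\nice$ and $\tau(\Gamma,\sigma)$ depends on $\sigma$ only through $g$, then $\tau\in\R H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the constants of Proposition~\ref{prop:const} and set
\[
U^\fb(\Gamma,K,\sigma,h)=\hat U_\rho(\Gamma,K,\sigma,h+\fb H_{\Gamma,\sigma})\;.
\]

\emph{Properties 1, 3 and 4.} The drift in property~1 equals $h+\fb H+C_\eps^\geo+v_\rho+o(1)$, so the convergence follows from Proposition~\ref{prop:BPHZ}. Proposition~\ref{prop:geo} gives property~3. Proposition~\ref{prop:both} gives property~4 and independence of $\rho$. Here we use that $H$ is covariant and depends only on $\Gamma$ and $g$.

\emph{Property 2.} Continuity in the initial condition is part of (F2). Each approximation, restarted at time $s$, solves the same equation with the shifted noise. By (F2) this passes to the limit on $\{t_\star>s\}$. The solution up to time $s$ depends only on the noise before $s$, since $\rho$ vanishes for $t\le0$. The approximate solution map started at time $s$ uses only the noise after $s-O(\eps^2)$. Its limit is thus independent of the noise before $s-\eta$ for every $\eta>0$, and hence of the noise before $s$. This is the Markov property.

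\emph{Property 5.} If $\Gamma=0$, then every point is normal and $H=0$. So $v_\rho$ and $C_\delta^\Ito$ vanish, and $U^\fb=U^\BPHZ$. By Proposition~\ref{prop:BPHZ}, for $K=0$ the BPHZ solution $u$ is the limit in probability of the solutions to
\[
u_\delta=Pu_0+P_\delta*\one_{t>0}\big(h(u_\delta)+\sigma_i(u_\delta)\xi_i\big)\;.
\]
Stop when the norm of $u$ or of $u_\delta$ exceeds a given level. Since $P_\delta\to P$ in $L^2([0,T]\times S^1)$, the classical It\^o isometry allows us to pass to the limit. So $u$ is a mild solution up to its explosion time. Mild solutions are locally unique and stay in $\CC^a$ for as long as they are bounded, so $u$ is the maximal one.

\emph{Property 6.} In this case every element of $\CS$ vanishes. By (F1)--(F3), $U^\fb$ is the limit of the unrenormalised solutions driven by $\rho_n*\xi$, for any sequence as in (F1). By \cite[Cor.~3.11]{Hai11}, the solution constructed there is the limit in probability, before its explosion, of the classical solutions $u_n$ obtained by mollifying the noise in space. We take these mollifiers even. For fixed $n$ the noise is additive and smooth in space, so $u_n$ is in turn the limit of the solutions obtained by also mollifying in time. A diagonal sequence satisfies the assumptions of (F1), and the two solutions coincide.

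\emph{Uniqueness.} Suppose that $(\bar c',c',\hat c')$ also satisfies properties 1 and 4. Take $d=2$, $m=1$, $\Gamma=K=h=0$ and $\sigma=e_1+u^1e_2$. Then $\nabla_\sigma\sigma=e_2$ and all elements of $\CV$ vanish. No coefficient depends on $u^2$, so the two approximate solutions differ by $(\bar c-\bar c')\,\eps^{-1}t\,e_2$. Both converge in law, so $\bar c'=\bar c$.

For general data, the second limit is then $U^\fb(\Gamma,K,\sigma,h+\tau(\Gamma,\sigma))$, with $\tau=c'-c+(\hat c'-\hat c)H$. Let $\sigma$ and $\bar\sigma$ give the same $g$. Property~4 for both limits shows that, for all $\lambda$ and $h$,
\[
U^\fb\big(\Gamma,K,\lambda\sigma,h+\lambda^4\tau(\Gamma,\sigma)\big)=U^\fb\big(\Gamma,K,\lambda\sigma,h+\lambda^4\tau(\Gamma,\bar\sigma)\big)\;.
\]
By Lemma~\ref{lem:rigid}(a), $\tau(\Gamma,\sigma)=\tau(\Gamma,\bar\sigma)$. Proposition~\ref{prop:unique} gives $c'-c\in\R H\cap\CV_\star^\perp=\{0\}$.
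\end{proof}

\section{Characterisation of counterterms}\label{sec:algebra}

It remains to prove the two algebraic facts used above. Neither proof relies on Sections~\ref{sec:sym} or~\ref{sec:proof}.

\subsection{Triple covariant derivatives}

\begin{lemma}\label{lem:V}
As maps of $(\Gamma,\sigma)$ in all dimensions, the $14$ generators of $\CV$ form a basis of the span of all triple covariant derivatives.
\end{lemma}

\begin{proof}
Expand the Jacobi identity for $\sigma_i$, $\sigma_j$ and $\nabla_{\sigma_j}\sigma_i$, using $[X,Y]=\nabla_XY-\nabla_YX$. The omitted derivative $\nabla_{\sigma_j}\nabla_{\sigma_i}\nabla_{\sigma_j}\sigma_i$ occurs exactly once, so the other $14$ span. It suffices to find $14$ independent elements of this span.

Non-isomorphic paired trees are linearly independent, by the usual argument for elementary differentials \cite{But}. Given a paired tree, introduce one coordinate $u^v$ for each vertex $v$, and let $q_v$ be the product of the coordinates of the thin children of $v$. For the $i$th pair $\{v,v'\}$, set $\sigma_i=q_ve_v+q_{v'}e_{v'}$. For a $\Gamma$-vertex $v$ with thick children $v',v''$, set $\Gamma^v_{v'v''}=\Gamma^v_{v''v'}=q_v$, and let all other components vanish. For any paired tree, the root component of its value at the origin is then a positive multiple of the number of its isomorphisms with the given one.

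The trees $\tau_1,\dots,\tau_4$ have $3+3+2+1=9$ inequivalent pairings. Replacing $D^k$ by $\nabla^k$ in them gives nine elements of the span, which equal these paired trees modulo trees with a $\Gamma$-vertex. Five further elements are
\[
(\nabla_{\sigma_i}R)(\sigma_i,\sigma_j)\sigma_j\;,\qquad\nabla_{R(\sigma_i,\sigma_j)\sigma_j}\sigma_i\;,\qquad R(w_{ii},\sigma_j)\sigma_j\;,\qquad B\;,\qquad H\;.
\]
Discard the trees with an undifferentiated $\Gamma$. The first three then become non-zero combinations of, respectively, the pairings of $\tau_8$, the pairings of $\tau_7$, and the pairings $12|34$ of $\tau_5$ and $\tau_6$. The last two become \eqref{e:BH}. These $14$ elements are therefore independent.
\end{proof}

\subsection{It\^o counterterms}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Expand $\tau$ in paired trees, and let $\tau^\circ$ be the part whose roots are noise vertices. We first show that $\tau^\circ=0$.

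Fix $\Gamma$ and $\sigma$. For a function $f$ and a vector field $X$, let $L_\sigma(f,X)$ be the function obtained from $\tau^\circ$ by placing $f$ at the root, $X$ at the partner of the root, and $\sigma_j$ at the other pair. Then $\tau^\circ(\Gamma,\sigma)^\alpha=L_\sigma(\sigma_i^\alpha,\sigma_i)$. Also $L_\sigma(1,X)=0$, since the root has a child.

Add a coordinate $y$ on which nothing depends, and extend $\Gamma$ by zero. For $s\ne0$, consider the following vector fields on $\R^d\times\R$:
\[
(\sigma_1,0),\ \dots,\ (\sigma_m,0),\qquad(sX,f),\qquad(sfX,-1)\;.
\]
For this collection the mixed entries $g^{\alpha y}$ vanish, so changing the sign of all $y$-components preserves $g$. However, it changes the sign of the $y$-component of $\tau$, which equals $sL_{\sigma^s}(f,X)$ with $\sigma^s=(\sigma,sX,sfX)$. Hence $L_{\sigma^s}(f,X)=0$. Letting $s\to0$ gives $L_\sigma=0$, and so $\tau^\circ=0$.

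At a normal point, $\tau$ is thus a combination of pairings of $\tau_5$, $\tau_6$ and $\tau_8$. The first two trees are linear in $D\sigma$, while $\tau_8$ involves no derivative of $\sigma$. Taking $\sigma$ constant and using $\tau\in\CV^\nice$ shows that the contribution of $\tau_8$ vanishes there. By \eqref{e:DGamma}, the pairings $12|34$ of $\tau_5$ and $\tau_6$ are multiples of $R(w_{ii},\sigma_j)\sigma_j$. By \eqref{e:cyclic} and \eqref{e:BH}, $V_5,V_6,V_7$ are combinations of $B$ and $H$. So there are constants $\alpha,\beta,\gamma$ with
\[
\tau=\alpha\,R(w_{ii},\sigma_j)\sigma_j+\beta B+\gamma H
\]
at all normal points. Both sides are covariant, so this holds everywhere.

Finally, take $d=m=3$, with $\Gamma^1_{23}=\Gamma^1_{32}=u^1$, $\Gamma^1_{33}=u^2$ and all other components zero. At the origin, $R(e_1,e_2)e_3=R(e_2,e_j)e_j=e_1$. Let $\sigma$ be the standard frame rotated about $e_3$ by an angle $\vartheta(u)$, with $\vartheta(0)=0$. Then $g$ does not depend on $\vartheta$, and at the origin
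\[
w_{1j}=\partial_j\vartheta\,e_2\;,\qquad w_{2j}=-\partial_j\vartheta\,e_1\;,\qquad w_{3j}=0\;.
\]
The value of $\tau-\gamma H$ at the origin is zero for $\vartheta=0$, and hence for every $\vartheta$. For $\vartheta=u^3$ it equals $-2\beta e_1$, so $\beta=0$. For $\vartheta=u^1$ it then equals $\alpha e_1$, so $\alpha=0$.
\end{proof}

\end{document}
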